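\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large A Short Disproof of Spielman's Laplacian Eigenratio Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $0=\lambda_1(G)\le\dots\le\lambda_n(G)$ for the Laplacian eigenvalues of a graph $G$. Spielman conjectured that, for fixed average degree $d$, the ratio $\lambda_2(G)/\lambda_n(G)$ is asymptotically at most
\[
\frac{d-2\sqrt{d-1}}{d+2\sqrt{d-1}}.
\]
Ma, Tang, Wang and Zheng disproved this for infinitely many $d>2$ by computing the spectrum of a bipartite Ramanujan graph with pendant stars. We give a short, self-contained proof of their theorem that uses no Ramanujan graphs and computes no spectrum. Attaching binary trees to a crude expander gives a ratio of order $d-2$, while the conjectured bound has order $(d-2)^2$. Hence the conjecture fails for every rational $d>2$ close enough to $2$. We also show that the order $d-2$ is optimal, and we shorten the proofs that the conjecture holds for $d\le2$ and for regular graphs.
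\end{abstract}

\section{Introduction}

We work with finite simple graphs. For a graph $G$ on $n$ vertices, let $e(G)$ be its number of edges, $\Delta(G)$ its maximum degree, and $0=\lambda_1(G)\le\dots\le\lambda_n(G)$ the eigenvalues of its Laplacian matrix $L_G$. The \emph{energy} of $x\in\mathbb R^{V(G)}$ is
\[
\En_G(x):=x^{\top}L_Gx=\sum_{uv\in E(G)}(x_u-x_v)^2.
\]
We have $\En_G(x)\ge\lambda_2(G)\|x\|^2$ whenever $x\perp\one$. Adding a constant to such an $x$ preserves its energy and does not decrease its norm. Also $\lambda_n(G)\le2\Delta(G)$, since $(x_u-x_v)^2\le2x_u^2+2x_v^2$.

By the Alon--Boppana bound \cite{Alon,Nilli}, a $d$-regular graph with $d$ fixed has $\lambda_2\le d-2\sqrt{d-1}+o_n(1)$. Ramanujan graphs meet this bound, and the non-bipartite ones have all their nonzero Laplacian eigenvalues within $2\sqrt{d-1}$ of $d$; see the survey \cite{HLW}. Their \emph{Laplacian eigenratio} $\lambda_2/\lambda_n$ is therefore at least
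\begin{equation}\label{eq:B}
B(d):=\frac{d-2\sqrt{d-1}}{d+2\sqrt{d-1}}=\frac{(d-2)^2}{(d+2\sqrt{d-1})^2}.
\end{equation}
Less is known when only the average degree is prescribed. Kolokolnikov \cite{Kolo} studied sparse semi-regular random graphs as a way of improving on the value of $\lambda_2$ for regular ones. Cohen and Maor \cite{CM} compared several models of average degree $2+\varepsilon$, under both normalized and unnormalized notions of expansion, and found the optimal dependence on $\varepsilon$ in the normalized setting.

\subsection{Spielman's conjecture and the results of this note}

Spielman proposed that irregular graphs cannot asymptotically improve on \eqref{eq:B}. He allowed edge weights, so a counterexample to the following version for simple graphs also refutes the original.

\begin{conjecture}[Spielman \cite{Spielman}]\label{conj}
For each fixed rational $d\ge1$, the $n$-vertex graphs $G$ of average degree $d$ satisfy $\lambda_2(G)/\lambda_n(G)\le B(d)+o_n(1)$.
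\end{conjecture}

Our aim is a simple proof of the main theorem of Ma, Tang, Wang and Zheng.

\begin{theorem}[{\cite[Theorem~1.2]{MTWZ}}]\label{thm:main}
Let $q\in\{3,\dots,9\}$. For every integer $m$ that is at least some threshold $m_0(q)$, there is $\varepsilon_{q,m}>0$ such that infinitely many connected graphs $G$ of average degree $d_{q,m}:=2+(q-2)/m$ satisfy
\[
\frac{\lambda_2(G)}{\lambda_n(G)}>B(d_{q,m})+\varepsilon_{q,m}.
\]
\end{theorem}

The proof in \cite{MTWZ}, which is the only earlier one we know, attaches $m-1$ leaves to every vertex of a $q$-regular graph $H$. Diagonalizing the resulting Laplacian gives $\lambda_2\sim\lambda_2(H)/m$ and $\lambda_n\sim m$. The eigenratio then has the same order $m^{-2}$ as $B(d_{q,m})$, so the leading constants must be compared. That comparison succeeds for $q\le9$ when $H$ is one of the bipartite Ramanujan graphs of Marcus, Spielman and Srivastava \cite{MSS}.

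We keep their idea of hanging trees on an expander, but use binary trees in place of stars. Then $\lambda_2$ still has order $1/m$, while $\lambda_n$ stays bounded. After this gain of a factor $m$, constants no longer matter. The triangle inequality replaces the diagonalization, and a union bound replaces the theorem of \cite{MSS}. The conclusion is also stronger.

\begin{theorem}\label{thm:linear}
Let $c=10^{-7}$. For every rational $d\in(2,3]$, infinitely many connected graphs $G$ of average degree $d$ satisfy
\[
\frac{\lambda_2(G)}{\lambda_n(G)}\ge c\,(d-2).
\]
\end{theorem}

Thus Conjecture~\ref{conj} fails at every rational point of an interval to the right of $2$, and Theorem~\ref{thm:main} holds for all $q\ge3$.

The fact behind the construction is well known: a balanced binary tree on $m$ vertices has $\lambda_2$ of order $1/m$. Molitierno, Neumann and Shader \cite{MNS} give sharp estimates, and Kolbe and Spalding-Jamieson \cite{KS} recently used binary trees to reduce degrees in another eigenvalue problem. Our contribution is to apply this fact to the eigenratio.

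We also give short proofs of the two positive cases of the conjecture established in \cite{MTWZ}. Part (a) below is \cite[Theorem~1.3]{MTWZ}. Part (b) comes from the same argument and shows that Theorem~\ref{thm:linear} has the right order.

\begin{theorem}\label{thm:low}
Fix a rational $d\ge1$, and let $G$ have $n$ vertices and average degree $d$.
\begin{itemize}
\item[(a)] Conjecture~\ref{conj} is true if $d\le2$. If $d=2$ and $n\ge6$, then $\lambda_2(G)/\lambda_n(G)\le 9/(4n)$.
\item[(b)] If $d>2$, then $\lambda_2(G)/\lambda_n(G)\le (d-2)/2+o_n(1)$.
\end{itemize}
\end{theorem}

In the last statement, the distance between two edges is the least distance between an end of one and an end of the other.

\begin{theorem}[{\cite[Theorem~1.4]{MTWZ}}]\label{thm:regular}
If an $n$-vertex $d$-regular graph $G$ with $d\ge2$ has two edges at distance at least $2k+2$ for an integer $k\ge1$, then
\[
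\frac{\lambda_2(G)}{\lambda_n(G)}<B(d)+\frac{4}{(k+1)\sqrt{d-1}}.
\]
\end{theorem}

\subsection{Paper organization}

Section~\ref{sec:counter} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:linear}. Sections~\ref{sec:low} and~\ref{sec:regular} are independent supplements that prove Theorems~\ref{thm:low} and~\ref{thm:regular}. Section~\ref{sec:end} poses a problem.

\section{\texorpdfstring{Counterexamples for all rational average degrees just above $2$}{Counterexamples for all rational average degrees just above 2}}\label{sec:counter}

The first lemma says that growing binary trees on a graph lowers its spectral gap at most in proportion to the growth in size.

\begin{lemma}\label{lem:trees}
Let $H$ be a graph on $N\ge2$ vertices with $\lambda_2(H)>0$, and put $K:=3+\lambda_2(H)^{-1/2}$. For every integer $n\ge N$ there is a connected $n$-vertex graph $G$ with
\[
e(G)=e(H)+n-N,\qquad \Delta(G)\le\Delta(H)+2,\qquad \lambda_2(G)\ge\frac{N}{4K^2n}.
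\]
\end{lemma}

\begin{proof}
Start from $H$, with $V_0:=V(H)$. Form a layer $V_i$ by attaching two new vertices to each vertex of $V_{i-1}$, and stop, possibly in the middle of a layer $V_k$, as soon as there are $n$ vertices. The resulting graph $G$ is connected, and its number of edges and maximum degree are as claimed. Since $|V_i|=2^iN$ for $i<k$, we have $2^{k-1}N\le n$.

Take an eigenvector for $\lambda_2(G)$ of energy $1$, so that its squared norm is $1/\lambda_2(G)$. Subtract a constant to obtain a vector $y$ that sums to zero on $V_0$. Then
\[
\En_G(y)=1\qquad\text{and}\qquad\|y\|^2\ge1/\lambda_2(G).
\]
Let $a_i$ be the Euclidean norm of the restriction of $y$ to $V_i$. The edges of $H$ contribute at most $1$ to the energy, so $\lambda_2(H)a_0^2\le1$, that is, $a_0+3\le K$. For $i\ge1$ and $v\in V_i$, let $p(v)\in V_{i-1}$ be the parent of $v$. No vertex has more than two children, so the triangle inequality gives
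\[
a_i\le\Bigl(\sum_{v\in V_i}y_{p(v)}^2\Bigr)^{1/2}+\Bigl(\sum_{v\in V_i}(y_v-y_{p(v)})^2\Bigr)^{1/2}\le\sqrt2\,a_{i-1}+1.
\]
As $4<3\sqrt2$, we get $a_i+3\le\sqrt2\,(a_{i-1}+3)$, and hence $a_i\le2^{i/2}K$. Therefore
\[
\frac1{\lambda_2(G)}\le\sum_{i=0}^ka_i^2\le2^{k+1}K^2\le\frac{4K^2n}{N}.\qedhere
\]
\end{proof}

The second lemma is the classical existence of bounded-degree expanders, with a convenient number of edges. Its particular constants are unimportant. We prove it in Section~\ref{sec:expander} so that nothing is left to a citation.

\begin{lemma}\label{lem:expander}
For every integer $N\ge120$ there is an $N$-vertex graph $H$ with $e(H)=15N$, $\Delta(H)\le60$ and $\lambda_2(H)\ge1/240$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $d$ is rational, $n:=28N/(d-2)$ is an integer for infinitely many $N\ge120$, and $n\ge N$. Apply Lemma~\ref{lem:trees} to the graph of Lemma~\ref{lem:expander}, for which $K<19$. The graph $G$ has $n+14N$ edges, so its average degree is $2+28N/n=d$. Since $\lambda_n(G)\le2\Delta(G)\le124$,
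\[
\frac{\lambda_2(G)}{\lambda_n(G)}\ge\frac{1}{124\cdot4\cdot19^2}\cdot\frac{d-2}{28}\ge c\,(d-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $0<d-2\le8c$, then \eqref{eq:B} gives $B(d)<(d-2)^2/16\le c(d-2)/2$. For rational $d$ in this range, the graphs of Theorem~\ref{thm:linear} therefore have eigenratio greater than $B(d)+c(d-2)/2$. Take $m_0(q):=\lceil(q-2)/(8c)\rceil$ and $\varepsilon_{q,m}:=c(q-2)/(2m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:expander}}\label{sec:expander}

We use the union bound that goes back to Pinsker \cite{Pinsker}, followed by the usual proof of the discrete Cheeger inequality \cite{Dodziuk,Alon}.

Choose $15$ independent uniform permutations $\pi_j$ of an $N$-element set, and join $v$ to $\pi_j(v)$, discarding loops and repeated edges. This graph $F$ has $e(F)\le15N$ and $\Delta(F)\le30$. Suppose that a set $S$ of size $s\le N/2$ has fewer than $s/2$ edges leaving it. Then there is a set $T$ of size $\lfloor s/2\rfloor$ with $\pi_j(S)\subseteq S\cup T$ for all $j$. For given $S$ and $T$ this has probability at most $(3s/(2N))^{15s}$, and there are at most $\binom Ns^2\le(\mathrm eN/s)^{2s}$ pairs $(S,T)$. So the probability that such a set $S$ exists is at most
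\[
\sum_{1\le s\le N/2}\Bigl[\Bigl(\frac{3\mathrm e}2\Bigr)^2\Bigl(\frac{3s}{2N}\Bigr)^{13}\Bigr]^s\le\sum_{s\ge1}\Bigl(\frac{17}{40}\Bigr)^s<1,
\]
where we used $(3\mathrm e/2)^2<17$ and $(3/4)^{13}<1/40$. Fix an $F$ with no such set.

Let $z\ge0$ be supported on at most $N/2$ vertices. Count the edges leaving $\{v:z_v^2>t\}$, integrate over $t>0$, and apply the Cauchy--Schwarz inequality:
\[
\tfrac12\|z\|^2\le\sum_{uv\in E(F)}|z_u^2-z_v^2|\le\En_F(z)^{1/2}\Bigl(\sum_{uv\in E(F)}(z_u+z_v)^2\Bigr)^{1/2}\le\sqrt{60\,\En_F(z)}\;\|z\|.
\]
Thus $\En_F(z)\ge\|z\|^2/240$. Given $x\perp\one$, subtract a median of its entries, and let $z^+$ and $z^-$ be the positive and negative parts of the result. Each is supported on at most $N/2$ vertices, so
\[
\En_F(x)\ge\En_F(z^+)+\En_F(z^-)\ge\frac{\|z^+\|^2+\|z^-\|^2}{240}\ge\frac{\|x\|^2}{240}.
\]
Hence $\lambda_2(F)\ge1/240$.

It remains to add edges, which cannot decrease $\lambda_2$. While there are fewer than $15N$ edges, more than $N/2\ge60$ vertices have degree below $60$. They cannot form a clique, so we may join two of them by a new edge. The process ends with the required graph $H$.\qed

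\begin{remark}
The price of these crude estimates is a large value of $m_0(q)$, which \cite{MTWZ} leaves unspecified. Better expanders give better constants. By Friedman's theorem \cite{Friedman}, for every large even $N$ there is a cubic graph on $N$ vertices with $\lambda_2\ge3-2\sqrt2-o_N(1)\ge1/6$. Lemma~\ref{lem:trees} with $n=N/(d-2)$ then gives Theorem~\ref{thm:linear} with $c=1/1200$ and $\Delta(G)\le5$. So Conjecture~\ref{conj} fails for all rational $d$ with $2<d\le2+1/75$.
\end{remark}

\section{\texorpdfstring{The cases $d\le2$ and a matching upper bound}{The cases d<=2 and a matching upper bound}}\label{sec:low}

One test vector gives both parts of Theorem~\ref{thm:low}. It takes values in the plane, in the spirit of the embeddings of G\"oring, Helmberg and Wappler \cite{GHW}. We use the standard bound $\lambda_n(G)\ge\Delta(G)+1$ for graphs with an edge, which follows by comparing $\En_G$ with the energy of a largest star in $G$.

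\begin{lemma}\label{lem:polygon}
Let $G$ be a connected graph with $n$ vertices, $n-1+r$ edges and $\Delta(G)\ge3$, where $r\ge1$. Then
\[
\frac{\lambda_2(G)}{\lambda_n(G)}\le\frac{r+3/4}{n-1-1/n}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a centroid of a spanning tree $T$, so that the components $C_1,\dots,C_t$ of $T-v$ have at most $n/2$ vertices each. The numbers $1,|C_1|,\dots,|C_t|$ sum to $n$ and none exceeds $n/2$, so they are the side lengths of a closed, possibly degenerate, polygon. Thus there are unit complex numbers $\omega_i$ such that $\sum_i|C_i|\omega_i$ has modulus $1$.

Put $x_v=0$ and $x=\omega_i$ on $C_i$. The projection of $x$ onto $\one^\perp$ has squared norm $n-1-1/n$. In the sum of $|x_a-x_b|^2$ over the edges $ab$, the edges of $T$ contribute $t$ in total, and each other edge contributes at most $4$. Treating real and imaginary parts separately, and using $\lambda_n(G)\ge\max\{t+1,4\}$, we obtain
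\[
(n-1-1/n)\,\lambda_2(G)\le t+4r=(t+1)+(4r-1)\le(r+3/4)\,\lambda_n(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Disconnected graphs have $\lambda_2=0$, so let $G$ be connected. For $d<2$ and large $n$ this is impossible, as $dn/2<n-1$. For $d>2$, Lemma~\ref{lem:polygon} with $r=(d-2)n/2+1$ gives (b).

Let $d=2$ and $n\ge6$. If $\Delta(G)\ge3$, the lemma with $r=1$ bounds the eigenratio by $7/(4(n-1-1/n))\le9/(4n)$. Otherwise $G$ is a cycle, with $\lambda_2=2-2\cos(2\pi/n)\le4\pi^2/n^2$ and $\lambda_n\ge3$, and $4\pi^2/(3n^2)\le9/(4n)$.
\end{proof}

\section{Regular graphs}\label{sec:regular}

The test vectors here are those of \cite{MTWZ}, namely Nilli's vector \cite{Nilli} and its alternating version. The proof becomes shorter because we divide one energy by the other, so that the norms cancel.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may take $G$ connected. Put $s:=\sqrt{d-1}$ and $B:=B(d)=(s-1)^2/(s+1)^2$. For either of the two edges, let $U_i$ be the set of vertices at distance $i$ from it. Let $x=s^{-i}$ on $U_i$ for $0\le i\le k$, and $x=0$ elsewhere.

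These two vectors have disjoint supports with no edge between them, and some nonzero combination of them is orthogonal to $\one$. So one of them satisfies $\En_G(x)\ge\lambda_2(G)\|x\|^2$. Fix that one, and obtain $y$ from $x$ by changing the sign on the odd layers. Since $\|y\|=\|x\|$, the eigenratio is at most $\En_G(x)/\En_G(y)$.

Let $m_i$ count the edges between $U_i$ and $U_{i+1}$. Then $m_{i+1}\le s^2|U_{i+1}|\le s^2m_i$. Hence $w_i:=m_is^{-2i-2}$ is non-increasing, and $W:=w_0+\dots+w_{k-1}\ge kw_k$. Summing over the edges gives
\[
\En_G(x)=(s-1)^2W+s^2w_k,\qquad \En_G(y)=(s+1)^2W+s^2w_k\ge(k+1)s^2w_k.
\]
Since $1-B=4s/(s+1)^2<4/s$, it follows that
\[
\frac{\En_G(x)}{\En_G(y)}=B+\frac{(1-B)s^2w_k}{\En_G(y)}\le B+\frac{1-B}{k+1}<B+\frac{4}{(k+1)s}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

For rational $d>2$, let $\rho(d)$ be the upper limit of $\lambda_2(G)/\lambda_n(G)$ over graphs of average degree $d$ as $n\to\infty$. Theorems~\ref{thm:linear} and~\ref{thm:low} give $c(d-2)\le\rho(d)\le(d-2)/2$ for $d\le3$. Near $2$, then, Conjecture~\ref{conj} predicts the wrong order of magnitude.

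\begin{problem}
Does $\rho(d)/(d-2)$ converge as $d$ decreases to $2$, and if so, to what value?
\end{problem}

Our construction gains only when $d-2$ is small. It does not answer the question, raised in \cite{MTWZ}, of whether the conjecture holds for large $d$.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Eigenvalues and expanders, \emph{Combinatorica} 6 (1986), 83--96.

\bibitem{CM} G. Cohen and G. Maor, Ultra-sparse expanders and the free method, ECCC Report TR25-196 (2025); conference version in \emph{APPROX/RANDOM 2026}, LIPIcs, Article 49.

\bibitem{Dodziuk} J. Dodziuk, Difference equations, isoperimetric inequality and transience of certain random walks, \emph{Trans. Amer. Math. Soc.} 284 (1984), 787--794.

\bibitem{Friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{GHW} F. G\"oring, C. Helmberg and M. Wappler, The rotational dimension of a graph, \emph{J. Graph Theory} 66 (2011), 283--302.

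\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{KS} B. Kolbe and J. Spalding-Jamieson, On eigenvalue bounds for bounded genus graphs and minor-free graphs, arXiv:2608.27179.

\bibitem{Kolo} T. Kolokolnikov, It is better to be semi-regular when you have a low degree, arXiv:2112.14289.

\bibitem{MTWZ} J. Ma, Q. Tang, Y. Wang and Z. Zheng, On Spielman's Laplacian eigenratio conjecture and related problems, arXiv:2604.17907.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families I: Bipartite Ramanujan graphs of all degrees, \emph{Ann. of Math.} 182 (2015), 307--325.

\bibitem{MNS} J. J. Molitierno, M. Neumann and B. L. Shader, Tight bounds on the algebraic connectivity of a balanced binary tree, \emph{Electron. J. Linear Algebra} 6 (2000), 62--71.

\bibitem{Nilli} A. Nilli, On the second eigenvalue of a graph, \emph{Discrete Math.} 91 (1991), 207--210.

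\bibitem{Pinsker} M. S. Pinsker, On the complexity of a concentrator, in \emph{7th International Teletraffic Conference}, Stockholm, 1973, 318/1--318/4.

\bibitem{Spielman} D. A. Spielman, \emph{Spectral and Algebraic Graph Theory}, book draft, 2019.

\end{thebibliography}

\end{document}
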